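\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathbf{TV}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\god}{\mathbf{God}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathsf{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

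\title{\textbf{The LWR model with constraints at arbitrary moving interfaces:
well-posedness and sharp error estimates}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a scalar conservation law whose flux is constrained along finitely many moving
interfaces. We prove well-posedness, and convergence of an explicit finite volume scheme, for every
Lipschitz flux and all Lipschitz trajectories. No concavity, nondegeneracy or assumption on the
crossings is needed. For $\BV$ data and trajectories with contacts of finite order, the $L^1$ error
at mesh size $h$ is $O(h^{1/4})$. It is $O(h^{1/2})$ if the densities forbidden by the constraints
have bounded variation in time. Both exponents are sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $T>0$, a Lipschitz flux $f:[0,1]\to\R$ with $f(0)=f(1)=0$, Lipschitz trajectories
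$y_1,\dots,y_J$ on $[0,T]$, and constraints $q_1,\dots,q_J\in L^\infty(0,T)$ such that
\begin{equation}\label{hyp}
q_i\ge \max\{0,-\dot y_i\}\quad\text{a.e.}
\end{equation}
For $\rho_o\in L^\infty(\R,[0,1])$, we study the problem
\begin{equation}\label{pb}
\left\{\begin{aligned}
\p_t\rho+\p_x f(\rho)&=0 &&\text{in }\Omega:=\R\times(0,T),\\
\rho(\cdot,0)&=\rho_o &&\text{in }\R,\\
\big(f(\rho)-\dot y_i(t)\rho\big)\big|_{x=y_i(t)}&\le q_i(t) &&\text{for }t\in(0,T),\ 1\le i\le J.
\end{aligned}\right.
\end{equation}
Condition \eqref{hyp} says that the states $0$ and $1$ satisfy the constraints. An interface which
exists only during a subinterval is included: extend $y_i$, and take $q_i$ large outside that
subinterval.

In traffic flow, $y_i$ is the position of a slow vehicle or of an obstacle. The closest earlier
results are the following.
\begin{itemize}
\item Sylla \cite{Sylla} proved that \eqref{pb} has a unique admissible solution, which is the limit
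of a finite volume scheme, when $f$ is $C^2$ and uniformly concave and the interfaces have finitely
many crossing points. Concavity provides compactness, and the crossing points are cut out of the
test functions. These hypotheses exclude the triangular fundamental diagram, as well as vehicles
that meet infinitely often. No rate of convergence is given. Other couplings are treated in
\cite{AS}, again with restrictions on the flux and the geometry.
\item The case of one fixed interface goes back to Colombo and Goatin \cite{CG}. Finite volume
schemes for it were analysed in \cite{AGS}, and non-concave fluxes in \cite{CGS}.
\item For one fixed interface and a bell-shaped flux, Canc\`es and Seguin \cite{CS} bounded the error
of the Godunov scheme by $O(h^{1/3})$. They reached $O(h^{1/2})$ by assuming a bound on the time
variation of the numerical solution next to the interface. For discontinuous fluxes, the rate $1/2$
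is known in the monotone case \cite{BR} and for fluxes of Panov type \cite{GTV}. An $L^1$ error
estimate at a general fixed junction is asked for in \cite{FIM}.
\item Mitrovi\'c \cite{Mit} recently removed nondegeneracy from the theory of discontinuous fluxes
with the vanishing viscosity coupling. His interfaces are $C^2$, and they intersect along a set of
zero surface measure.
\end{itemize}

We remove both hypotheses of \cite{Sylla}. Under the assumptions listed above and no others,
Problem \eqref{pb} is well posed and an explicit Godunov scheme converges to its solution (Theorem
\ref{th:wp}). The flux may be non-concave and have affine parts, and two trajectories may coincide
on a Cantor set of positive measure.

We then determine the rate of convergence when $\rho_o$, $\dot y_i$ and $q_i$ have bounded variation
and the contacts between trajectories are of finite order (Theorem \ref{th:rate}). The error is
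$O(h^{1/4})$ for every Lipschitz flux. It is $O(h^{1/2})$ when the set of densities forbidden by
each constraint has bounded variation in time. Neither exponent can be improved (Proposition
\ref{pp:sharp}). For one fixed interface our scheme is that of \cite{CS}, with a smaller CFL number,
so the optimal rate holds there without any assumption on the numerical solution. For several
interfaces the scheme differs from that of \cite{Sylla}. We do not obtain a rate for completely
arbitrary crossings.

The scheme orders the trajectories and moves them apart by one cell, so that crossings need no
special treatment. Existence does not rely on strong compactness: we show that weak limits of the
scheme are solutions, a phenomenon known for the unconstrained equation \cite{Panov09}. For this we
use the Hamilton--Jacobi form of the scheme, as \cite{FIM} does at a fixed junction. Strong
convergence then follows from Panov's traces \cite{Panov07} and a comparison with Young measures, in
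the spirit of \cite{AGS,AKR,Mit}. In the error analysis, Kuznetsov's space shifts \cite{Kuz} would
displace the constraints. We shift only in time, along the mesh, as in nonlinear semigroup theory
\cite{CL}. This is made possible by a splitting property of the Godunov flux (Lemma \ref{lm:split}).

Section \ref{s:sol} defines solutions and proves the comparison principle. Section \ref{s:wp}
constructs the scheme and establishes well-posedness. The error estimates are proved in Section
\ref{s:rate} and their sharpness in Section \ref{s:sharp}. The proof of the discrete $\BV$ bound is
in Appendix \ref{app}.

\section{Admissible solutions and a uniqueness principle}\label{s:sol}

\subsection{Definition of solutions}

Fix $L\ge1$ with $L\ge \mathrm{Lip}(f)+\max_i\|\dot y_i\|_{L^\infty}$. We write $\|\cdot\|$ for the
norm of $L^1(\R)$, and $\vee,\wedge$ for maximum and minimum. For $a,b\in[0,1]$, set
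\begin{gather*}
F_s(a):=f(a)-sa,\qquad \Phi_s(a,b):=\sgn(a-b)\,(F_s(a)-F_s(b)),\\
\god^s(a,b):=\min_{[a,b]}F_s\ \text{ if }a\le b,\qquad
\god^s(a,b):=\max_{[b,a]}F_s\ \text{ if }a\ge b,\\
G_{s,q}:=\god^s\wedge q,\qquad
\cR_{s,q}(a,b):=|G_{s,q}(a,b)-F_s(a)|+|G_{s,q}(a,b)-F_s(b)|.
\end{gather*}
We abbreviate $\cR_i(t;a,b):=\cR_{\dot y_i(t),q_i(t)}(a,b)$. Note that
$\cR_{s,q}(\kappa,\kappa)=2(F_s(\kappa)-q)^+$. The following notion of solution is the one used in
\cite{Sylla}.

\begin{definition}\label{def}
A function $\rho\in L^\infty(\Omega,[0,1])$ is an admissible solution of \eqref{pb} if:

(i) for all $\kappa\in[0,1]$ and all nonnegative $\varphi\in C_c^\infty(\R\times[0,T))$,
\begin{equation}\label{ei}
\iint_\Omega\big(|\rho-\kappa|\p_t\varphi+\Phi_0(\rho,\kappa)\p_x\varphi\big)
+\int_\R|\rho_o-\kappa|\varphi(\cdot,0)
+\sum_{i}\int_0^T\cR_i(t;\kappa,\kappa)\varphi(y_i(t),t)\dd t\ge0;
\end{equation}

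(ii) for all $i$ and all nonnegative $\varphi\in C_c^\infty(\Omega)$,
\[
-\iint_{\{x>y_i(t)\}}\big(\rho\,\p_t\varphi+f(\rho)\p_x\varphi\big)
\le\int_0^Tq_i(t)\varphi(y_i(t),t)\dd t.
\]
\end{definition}

By \eqref{hyp}, the remainders vanish for $\kappa\in\{0,1\}$, so (i) makes $\rho$ a weak solution.
Hence there is a Lipschitz function $N$ with $\p_xN=-\rho$ and $\p_tN=f(\rho)$. We use
$\rho(t):=-\p_xN(\cdot,t)$, which is defined for every $t$. An integration by parts shows that (ii)
is equivalent to
\begin{equation}\label{ci}
\frac{\mathrm d}{\mathrm dt}N(y_i(t),t)\le q_i(t)\quad\text{for a.e. }t.
\end{equation}

Two Lipschitz functions have the same derivative almost everywhere on the set where they agree.
Therefore \eqref{hyp}, \eqref{ei} and \eqref{ci} are unchanged if, at each time, we relabel the pairs
$(y_i,q_i)$ by increasing position, breaking ties by the index. The relabelled trajectories are still
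Lipschitz. \emph{From now on we assume that $y_1\le\dots\le y_J$.}

\subsection{Traces}

We use the following theorem of Panov \cite{Panov07}, valid for any continuous flux. Suppose that
$\rho$ is bounded and that, for every $\kappa$, $\p_t|\rho-\kappa|+\p_x\Phi_0(\rho,\kappa)$ is a
locally finite measure on $\Omega$. Then the normal entropy fluxes have strong traces on both sides
of any $C^1$ curve $x=Y(t)$. That is, $t\mapsto\Phi_{\dot Y(t)}(\rho(Y(t)\pm z,t),\kappa)$ has an
essential limit in $L^1_{\rm loc}$ as $z\downarrow0$.

\begin{lemma}\label{lm:trace}
Let $\rho$ be an admissible solution. For each $i$ there are measurable functions
$\rho_i^\pm:(0,T)\to[0,1]$ such that
\begin{equation}\label{trace}
\operatorname*{ess\,lim}_{z\downarrow0}\int_0^T\sup_{\kappa}
\big|\Phi_{\dot y_i}(\rho(y_i\pm z,t),\kappa)-\Phi_{\dot y_i}(\rho_i^\pm,\kappa)\big|\dd t=0.
\end{equation}
For a.e. $t$, with $s=\dot y_i(t)$ and $q=\min\{q_l(t):y_l(t)=y_i(t)\}$, we have
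\begin{equation}\label{germ}
F_s(\rho_i^-)=F_s(\rho_i^+)=G_{s,q}(\rho_i^-,\rho_i^+).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ei}, Panov's theorem applies to $\rho$. Outside a set of times of arbitrarily small
measure, $(y_i,\dot y_i)$ agrees with $(Y,\dot Y)$ for some $C^1$ function $Y$. So the strong traces
also exist along $y_i$. The functions $\Phi_s(a,\cdot)$ are uniformly Lipschitz, hence the
convergence holds in $L^1(0,T;C([0,1]))$. For a.e. $t$, the limit belongs to the compact set
$\{\Phi_{\dot y_i(t)}(a,\cdot):a\in[0,1]\}$. Taking the least suitable $a$ gives \eqref{trace}.

For a.e. $z$, the derivative of $N(y_i(t)+z,t)$ is $F_{\dot y_i}(\rho(y_i+z,t))$. Since
$F_s=\Phi_s(\cdot,0)$, letting $z\to0^\pm$ gives
\[
F_s(\rho_i^-)=F_s(\rho_i^+)=\frac{\mathrm d}{\mathrm dt}N(y_i(t),t)=:A.
\]
By \eqref{ci}, applied to every $l$ with $y_l(t)=y_i(t)$, we have $A\le q$. Now test \eqref{ei} with
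$\psi(t)(1-|x-y_i(t)|/\eps)^+$ and let $\eps\to0$. For a.e. $t$, we get
\[
\Phi_s(\rho_i^-,\kappa)\ge\Phi_s(\rho_i^+,\kappa)\quad\text{whenever }F_s(\kappa)\le q.
\]
If $\rho_i^-\le\rho_i^+$, this excludes a value $\kappa$ between the traces with $F_s(\kappa)<A$.
If $\rho_i^->\rho_i^+$, it excludes one with $A<F_s(\kappa)\le q$. In both cases, \eqref{germ}
follows from the continuity of $F_s$.
\end{proof}

\subsection{Comparison with Young measures}

Given an index $i$ and $a,b\in[0,1]$, define the step function
\begin{equation}\label{step}
k(x,t):=a\,\1_{\{x<y_i(t)\}}+b\,\1_{\{x>y_i(t)\}}.
\end{equation}
Let $(a_l,b_l)$ be $(a,a)$, $(a,b)$ or $(b,b)$ according as $l<i$, $l=i$ or $l>i$, and put
\[
\mathbf R_{k,\varphi}(t):=\sum_l\cR_l(t;a_l,b_l)\,\varphi(y_l(t),t).
\]

\begin{proposition}\label{pp:ws}
Let $\rho$ be an admissible solution, and let $\nu$ be a Young measure on $\Omega$ with values in
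$[0,1]$. Suppose that for all $k$ of the form \eqref{step} and all nonnegative
$\varphi\in C_c^\infty(\R\times[0,T))$,
\begin{equation}\label{mv}
\iint_\Omega\big(\langle\nu,|\cdot-k|\rangle\p_t\varphi+\langle\nu,\Phi_0(\cdot,k)\rangle\p_x\varphi\big)
+\int_\R|\rho_o-k(\cdot,0)|\varphi(\cdot,0)+\int_0^T\mathbf R_{k,\varphi}\ge0.
\end{equation}
Then $\nu=\delta_\rho$ almost everywhere.
\end{proposition}

\begin{proof}
Set $e:=\langle\nu,|\cdot-\rho|\rangle$ and $\mathcal F:=\langle\nu,\Phi_0(\cdot,\rho)\rangle$. Away
from the interfaces, $\rho$ and $\nu$ satisfy the Kruzhkov inequalities with the same initial datum.
The doubling of variables for Young measures \cite{DiPerna,EGH} gives
\begin{equation}\label{kato}
\iint_\Omega(e\,\p_t\varphi+\mathcal F\,\p_x\varphi)\ge0
\end{equation}
for every nonnegative Lipschitz $\varphi$, compactly supported in $\R\times[0,T)$, which vanishes on
the interfaces. It suffices to remove this last restriction. Indeed $|\mathcal F|\le Le$, so the
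usual test functions adapted to cones then give $e=0$.

\textbf{Step 1.} Define
\[
\Theta_i^\eps(t;a,b):=\frac1\eps\int_0^\eps
\Big(\langle\nu_{y_i+z,t},\Phi_{\dot y_i}(\cdot,b)\rangle
-\langle\nu_{y_i-z,t},\Phi_{\dot y_i}(\cdot,a)\rangle\Big)\dd z .
\]
Testing \eqref{mv} with $\psi(t)(1-|x-y_i(t)|/\eps)^+$, where $\psi\ge0$, we obtain
\begin{equation}\label{theta}
\limsup_{\eps\to0}\int_0^T\psi\,\Theta_i^\eps(t;a,b)\dd t
\le\int_0^T\psi\sum_{l:\,y_l(t)=y_i(t)}\cR_l(t;a_l,b_l)\dd t.
\end{equation}
The factors of $\psi$ are bounded and Lipschitz in $(a,b)$, uniformly in $\eps$. Thus \eqref{theta}
extends to nonnegative $\psi\in L^1$, then to simple functions $a(t),b(t)$, and finally to measurable
ones.

\textbf{Step 2.} At each time, select in every group of coinciding trajectories the first index with
the smallest constraint. Let $\beta_i(t)=1$ if $i$ is selected, and $\beta_i(t)=0$ otherwise. Put
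$\theta_\eps:=1\wedge\min_i|x-y_i(t)|/\eps$. For fixed $t$ and small $\eps$, the
$\eps$-neighbourhoods of the distinct positions are disjoint, and a.e. the members of a group have
the same speed. By dominated convergence and \eqref{trace}, for any test function $\varphi\ge0$,
\[
\iint_\Omega\varphi\,(e\,\p_t\theta_\eps+\mathcal F\,\p_x\theta_\eps)
=\sum_i\int_0^T\beta_i\,\varphi(y_i,t)\,\Theta_i^\eps(t;\rho_i^-,\rho_i^+)\dd t+o(1).
\]
Where $\beta_i=1$, \eqref{germ} shows that all the remainders in \eqref{theta} vanish for
$(a,b)=(\rho_i^-,\rho_i^+)$. So the upper limit of the right-hand side is nonpositive. Applying
\eqref{kato} to $\varphi\theta_\eps$ and letting $\eps\to0$ gives \eqref{kato} for $\varphi$.
\end{proof}

\section{Well-posedness and convergence of the scheme}\label{s:wp}

\subsection{Moving mesh and definition of the scheme}

Let $h>0$, $\Delta t=\lambda h$ and $t^n=n\Delta t$, where $T/\Delta t$ is an integer and $\lambda$ is
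fixed with
\begin{equation}\label{cfl}
8L\lambda\le1.
\end{equation}
Let $s_i^n$ and $q_i^n$ be the means of $\dot y_i$ and $q_i$ over $[t^n,t^{n+1}]$. They satisfy
\eqref{hyp}. The $i$th numerical interface is located at $y_i^n:=y_i(t^n)+(i-1)h$. The gap between
the interfaces $i$ and $i+1$ then has length $\ell_i(t):=y_{i+1}(t)-y_i(t)+h\ge h$ at the times
$t=t^n$.

During step $n$, this gap is divided into $P_i^n$ equal cells. The two outer half-lines are divided
into cells of length $h$, attached to the first and to the last interface. We call the mesh
\emph{admissible}, with constant $\Lambda$, if each $P_i^n$ is a power of $2$,
$P_i^{n}/P_i^{n-1}\in\{\frac12,1,2\}$, and
\begin{equation}\label{adm}
h\le \ell_i(t)/P_i^n\le\Lambda h\qquad\text{for all }t\in[t^n,t^{n+1}].
\end{equation}
The \emph{standard mesh} has $\Lambda=4$. It starts from any admissible $P_i^0$, and halves or
doubles $P_i$ only when keeping it would violate \eqref{adm}. Since $\ell_i$ varies by at most $h/4$
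in one step, the cell length just after a change lies in $[3h/2,5h/2]$. So the standard mesh is well
defined, and $\ell_i$ must vary by a factor at least $3/2$ before $P_i$ changes again.

Consider one step. Cell $j$ has length $w_j$ at time $t^n$ and $\bar w_j$ at time $t^{n+1}$. The face
$j+\frac12$ moves with a constant speed $\sigma_{j+1/2}$, which is a convex combination of the
$s_i^n$. With $\delta\sigma_j:=\sigma_{j+1/2}-\sigma_{j-1/2}$, we have
$\bar w_j=w_j+\Delta t\,\delta\sigma_j$ and $\sum_j|\delta\sigma_j|\le2LJ$. For a sequence $u$ with
values in $[0,1]$, the numerical flux is
\[
g_{j+1/2}(u):=G_{\sigma_{j+1/2},\,q}(u_j,u_{j+1}),
\]
where $q=q_i^n$ if the face is the $i$th interface, and $q=+\infty$ at the other faces, which we call
\emph{ordinary}. Set
\begin{gather*}
D_j^-(u):=g_{j-1/2}-F_{\sigma_{j-1/2}}(u_j),\qquad
D_j^+(u):=F_{\sigma_{j+1/2}}(u_j)-g_{j+1/2},\\
D_j(u):=D_j^-(u)+D_j^+(u)=g_{j-1/2}-g_{j+1/2}-\delta\sigma_j\,u_j .
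\end{gather*}
Given $\zeta\in L^\infty(\R,[0,1])$, let $u$ be its sequence of cell averages at time $t^n$. We
define $\cS^n\zeta$ to be the function whose value on cell $j$ at time $t^{n+1}$ is
\begin{equation}\label{scheme}
\bar u_j:=u_j+\frac{\Delta t}{\bar w_j}D_j(u),\qquad\text{that is,}\qquad
\bar w_j\bar u_j=w_ju_j-\Delta t\,(g_{j+1/2}-g_{j-1/2}).
\end{equation}
A \emph{run} of the scheme is a sequence $\rho_\Delta^{n+1}=\cS^n\rho_\Delta^n$, $n\ge n_0$. We set
$\rho_\Delta(t):=\rho_\Delta^n$ for $t\in[t^n,t^{n+1})$. Unless stated otherwise, $n_0=0$ and
$\rho_\Delta^0=\rho_o$. After the first step, the averaging only splits cells or merges pairs of
cells, when some $P_i$ changes.

In this section, constants depend only on $T,J,L,\lambda,\Lambda$ and the test function. Information
travels in the scheme at a speed bounded independently of $h$. Local statements therefore reduce to
the case of compactly supported data.

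\subsection{Stability and $\BV$ estimates}

For $c\ge4L$, the quantity $cu_j+D_j(u)$ is nondecreasing in $u_{j-1}$, $u_j$ and $u_{j+1}$. As in
\cite{CM}, comparison with $u\vee v$ and $u\wedge v$ gives
\begin{equation}\label{local}
|c(u_j-v_j)+D_j(u)-D_j(v)|\le(c-\delta\sigma_j)|u_j-v_j|-Q_{j+1/2}+Q_{j-1/2},
\end{equation}
where $Q:=g(u\vee v)-g(u\wedge v)$. The contributions of an ordinary face to $D$ are bounded by $L$
times the jump of $u$ there, and they are Lipschitz in the speed with that jump as constant. Hence,
if $D'$ is built with data $(s_i',q_i')$ instead of $(s_i,q_i)$,
\begin{equation}\label{Dbound}
\begin{aligned}
\sum_j|D_j(u)|&\le C(1+\TV(u)),\\
\sum_j|D_j(u)-D_j'(u)|&\le C(1+\TV(u))\max_i\big(|s_i-s_i'|+|q_i-q_i'|\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{lm:stab}
The operator $\cS^n$ preserves order and the interval $[0,1]$. Moreover:

(i) if $\tilde\cS^n$ is built with constraints $\tilde q_i$, then
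$\|\cS^n\zeta-\tilde\cS^n\tilde\zeta\|\le\|\zeta-\tilde\zeta\|+2\Delta t\sum_i|q_i^n-\tilde q_i^n|$;

(ii) $\|\cS^n\zeta-\zeta\|\le Ch(1+\TV(\zeta))$;

(iii) for compactly supported data,
$\sup_x\big|\int_x^\infty(\cS^n\zeta-\cS^n\tilde\zeta)\big|
\le\sup_x\big|\int_x^\infty(\zeta-\tilde\zeta)\big|$.
\end{lemma}

\begin{proof}
Take $c=\bar w_j/\Delta t\ge 8L$ above. The scheme is monotone, and $D(0)=D(1)=0$ by \eqref{hyp}.
Summing \eqref{local} gives the $L^1$ contraction. A change of $q_i^n$ affects only two cells, whence
(i). For (ii), the averaging, the update and the motion of the faces each cost at most
$Ch(1+\TV(\zeta))$.

For (iii), let $W(x)=\int_x^\infty(\zeta-\tilde\zeta)$. Averaging replaces $W$ by its linear
interpolant at the faces. The update adds $\Delta t(g_{j+1/2}(u)-g_{j+1/2}(\tilde u))$ to
$W_{j+1/2}$. This increment can be written as
\[
\frac{\alpha\,\Delta t}{w_j}(W_{j-1/2}-W_{j+1/2})+\frac{\beta\,\Delta t}{w_{j+1}}(W_{j+3/2}-W_{j+1/2}),
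\qquad\alpha,\beta\in[0,L].
\]
By \eqref{cfl}, the new value is a convex combination of the old ones.
\end{proof}

From (i) and (ii), every run satisfies, for any $\zeta\in\BV(\R,[0,1])$,
\begin{equation}\label{time}
\|\rho_\Delta^n-\zeta\|\le\|\rho_\Delta^{n_0}-\zeta\|+C(1+\TV(\zeta))(t^n-t^{n_0}).
\end{equation}
The total variation is controlled by the sets of forbidden densities
$E_i^n:=\{\kappa\in[0,1]:F_{s_i^n}(\kappa)>q_i^n\}$. Put
$\Var_\Delta:=\sum_{i,n}|E_i^{n+1}\triangle E_i^n|$.

\begin{lemma}\label{lm:bv}
Every run satisfies $\TV(\rho_\Delta^n)\le C\big(1+\TV(\rho_\Delta^{n_0})+\Var_\Delta\big)$.
\end{lemma}

The proof is given in Appendix \ref{app}. For rough data, we deduce a weaker bound. In the next two
statements, we consider runs on admissible meshes with $h\to0$ and $t^{n_0}\to t_0$. Their data are
supported in a fixed compact set, and $\rho_\Delta^{n_0}\to\zeta_o$ in $L^1(\R)$.

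\begin{lemma}\label{lm:wbv}
For such runs, $h\max_{n>n_0}\TV(\rho_\Delta^n)\to0$.
\end{lemma}

\begin{proof}
Let $V_\Delta:=\sum_{i,n}\big(|s_i^{n+1}-s_i^n|+|q_i^{n+1}-q_i^n|\big)$. By continuity of translations
in $L^1$, $hV_\Delta\to0$. Let $\Var_\Delta(c)$ correspond to the constraints $q_i+c$. Fubini's
theorem gives $\int_0^\delta\Var_\Delta(c)\dd c\le V_\Delta$ for any $\delta>0$. Choose
$c\in(0,\delta)$ with $\Var_\Delta(c)\le V_\Delta/\delta$, and compare $\rho_\Delta$ with the run
that has constraints $q_i+c$ and a datum $\zeta\in\BV$. A function which is constant on cells
satisfies $h\TV\le2\|\cdot\|$. So Lemmas \ref{lm:stab}(i) and \ref{lm:bv} yield
\[
h\TV(\rho_\Delta^n)\le Ch\big(1+\TV(\zeta)+V_\Delta/\delta\big)
+2\|\rho_\Delta^{n_0}-\zeta\|+4JT\delta .
\]
Let $h\to0$, then $\delta\to0$ and $\zeta\to\zeta_o$.
\end{proof}

\subsection{Approximate entropy inequalities}

\begin{proposition}\label{pp:aei}
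For such runs, for $k$ as in \eqref{step}, $0\le\varphi\in C_c^\infty(\R\times[0,T])$ and
$t\in(t_0,T]$,
\begin{equation}\label{aei}
\begin{aligned}
\int_\R|\rho_\Delta(t)-k(t)|\varphi(t)\le{}&\int_\R|\zeta_o-k(t_0)|\varphi(t_0)
+\int_{t_0}^t\mathbf R_{k,\varphi}\\
&+\int_{t_0}^t\!\int_\R\big(|\rho_\Delta-k|\p_t\varphi+\Phi_0(\rho_\Delta,k)\p_x\varphi\big)+o(1).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $k_j=a$ to the left of the $i$th numerical interface and $k_j=b$ to its right. Let $u$ be the
cell averages of $\rho_\Delta^n$. Inequality \eqref{local}, with $v=k$ and $c=\bar w_j/\Delta t$,
gives
\[
\bar w_j|\bar u_j-k_j|\le w_j|u_j-k_j|-\Delta t(Q_{j+1/2}-Q_{j-1/2})+\Delta t|D_j(k)|.
\]
Let $\varphi_j$ and $\bar\varphi_j$ be the means of $\varphi$ on cell $j$ at times $t^n$ and
$t^{n+1}$. Multiplying by $\bar\varphi_j$ and summing, we bound
$\sum_j\bar w_j|\bar u_j-k_j|\bar\varphi_j-\sum_jw_j|u_j-k_j|\varphi_j$ by
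\begin{equation}\label{onestep}
\sum_jw_j|u_j-k_j|(\bar\varphi_j-\varphi_j)
+\Delta t\sum_jQ_{j+1/2}(\bar\varphi_{j+1}-\bar\varphi_j)+\Delta t\sum_j|D_j(k)|\bar\varphi_j.
\end{equation}
When the face $j+\frac12$ is ordinary, the cells $j$ and $j+1$ have equal lengths and $k_j=k_{j+1}$.
In that case,
\begin{align*}
\bar\varphi_j-\varphi_j&=\Delta t(\p_t\varphi+\sigma_{j+1/2}\p_x\varphi)+O(h^2+h|\delta\sigma_j|),\\
\bar\varphi_{j+1}-\bar\varphi_j&=w_j\p_x\varphi+O(h^2+h|\delta\sigma_j|),\\
Q_{j+1/2}&=\Phi_0(u_j,k_j)-\sigma_{j+1/2}|u_j-k_j|+O(|u_{j+1}-u_j|).
\end{align*}
The $J$ other faces contribute $O(h^2)$ to the first two sums. The terms containing $\sigma$ cancel.
Also, $D_j^\pm(k)$ vanishes except at the interfaces. Hence \eqref{onestep} is at most
\[
\Delta t\int_\R\big(|u-k|\p_t\varphi+\Phi_0(u,k)\p_x\varphi\big)
+\Delta t\sum_l\cR_{s_l^n,q_l^n}(a_l,b_l)\varphi(y_l^n,t^n)+Ch^2(1+\TV(u)).
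\]
We have $\TV(u)\le\TV(\rho_\Delta^n)$ and $\|u-\rho_\Delta^n\|\le Ch\TV(\rho_\Delta^n)$. By Jensen's
inequality on each cell, the averaging increases $\int|\cdot-k|\varphi$ by at most
$Ch^2\TV(\rho_\Delta^n)$. At the first step, all these errors are $O(h)$.

Now sum over $n$ and use Lemma \ref{lm:wbv}. The numerical interfaces converge uniformly, the step
functions $s_l^n,q_l^n$ converge in $L^1(0,T)$, and $\cR_{s,q}$ is Lipschitz in $(s,q)$. This gives
\eqref{aei}.
\end{proof}

\subsection{Existence and convergence}

\begin{theorem}\label{th:wp}
Let $f$ be Lipschitz with $f(0)=f(1)=0$, let $y_1,\dots,y_J$ be Lipschitz, and let
$q_i\in L^\infty(0,T)$ satisfy \eqref{hyp}. For every $\rho_o\in L^\infty(\R,[0,1])$, Problem
\eqref{pb} has a unique admissible solution $\rho$. If $\tilde\rho$ is the solution with data
$\tilde\rho_o$ and $\tilde q_i$, then for all $t\in[0,T]$,
\begin{equation}\label{stab}
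\|\rho(t)-\tilde\rho(t)\|\le\|\rho_o-\tilde\rho_o\|+2\sum_i\int_0^t|q_i-\tilde q_i|.
\end{equation}
Consider admissible meshes with fixed $\lambda,\Lambda$ and $h\to0$, and data
$\rho_\Delta^0\to\rho_o$ in $L^1_{\rm loc}$. Then $\rho_\Delta\to\rho$ in
$L^1_{\rm loc}(\R\times[0,T])$, and $\rho_\Delta(t)\rightharpoonup\rho(t)$ weakly-$*$ for every $t$.
\end{theorem}

\begin{proof}
\textbf{Step 1: weak limits.} The conditions of Definition \ref{def} are local, so in Steps 1 and 2
we may take the data supported in a fixed compact set. The functions
$N_\Delta(x,t):=\int_x^\infty\rho_\Delta(t)$ are $1$-Lipschitz in $x$ and change by $O(h)$ at each
step. Along a subsequence, they converge uniformly to a Lipschitz function $N$. Then
$\rho_\Delta(t)\rightharpoonup\rho(t):=-\p_xN(\cdot,t)$ for every $t$. By \eqref{scheme},
\[
N_\Delta(y_i^{n+1},t^{n+1})-N_\Delta(y_i^n,t^n)\le\Delta t\,q_i^n ,
\]
so $N$ satisfies \eqref{ci}.

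\textbf{Step 2: weak limits are solutions.} Fix $\kappa$ and $\varphi\ge0$, and set
\[
m(t):=\int_\R|\rho(t)-\kappa|\varphi(t)-\int_0^t\mathbf R_{\kappa,\varphi}.
\]
Fix $t_0\in[0,T)$, and let $t^{n_0}\le t_0<t^{n_0+1}$. Let $\rho_\Delta'$ be the run, on the same
mesh, which starts at step $n_0$ from the datum $\rho(t_0)$. Its primitive at that step differs from
$N_\Delta$ by $o(1)$, uniformly in $x$. By Lemma \ref{lm:stab}(iii),
$\rho_\Delta'(t)\rightharpoonup\rho(t)$ for all $t\ge t_0$. Proposition \ref{pp:aei} and weak lower
semicontinuity give
\[
m(t)-m(t_0)\le\limsup_{h\to0}\int_{t_0}^t\!\int_\R
\big(|\rho_\Delta'-\kappa|\p_t\varphi+\Phi_0(\rho_\Delta',\kappa)\p_x\varphi\big).
\]
The right-hand side is at most $C(t-t_0)$, so $m(t)-Ct$ is nonincreasing. Next, apply \eqref{time}
with $\zeta$ close to $\rho(t_0)$. It shows that
$\limsup_h\sup_{[t_0,t]}\|\rho_\Delta'-\rho(t_0)\|$ tends to $0$ as $t\downarrow t_0$. Consequently,
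at each point $t_0$ where $m$ is differentiable,
\[
m'(t_0)\le\int_\R\big(|\rho(t_0)-\kappa|\p_t\varphi+\Phi_0(\rho(t_0),\kappa)\p_x\varphi\big).
\]
As $m(t)-Ct$ is nonincreasing, $m(T)-m(0)\le\int_0^Tm'$. This is \eqref{ei}. In particular, $\rho$ is
a weak solution. Thus $\p_tN-f(\rho)$ does not depend on $x$, and it vanishes for large $x$. With
Step 1, this shows that $\rho$ is admissible.

\textbf{Step 3: uniqueness and strong convergence.} Let $\nu$ be a Young measure generated by a
subsequence of $(\rho_\Delta)$. By Proposition \ref{pp:aei}, it satisfies \eqref{mv}. By Proposition
\ref{pp:ws}, $\nu=\delta_\rho$ for every admissible solution $\rho$. So the solution is unique, and
the whole sequence converges strongly. Finally, \eqref{stab} is the weak limit of Lemma
\ref{lm:stab}(i).
\end{proof}

Integrating $m'$ from $t_0$ in Step 2 shows that $\rho$ is also the solution on $[t_0,T]$ with datum
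$\rho(t_0)$. The solution operators $\Sigma(t,t_0)$ are therefore $L^1$ contractions which satisfy
the composition law. By \eqref{time},
\begin{equation}\label{time2}
\|\Sigma(t,t_0)\zeta-\zeta\|\le C(1+\TV(\zeta))(t-t_0).
\end{equation}

\section{Error estimates}\label{s:rate}

\subsection{Assumptions and statement}

In this section we assume that
\begin{equation}\label{V}
V:=\sum_i\big(\|q_i\|_{L^\infty}+\TV(q_i)+\TV(\dot y_i)\big)<\infty .
\end{equation}
We also assume that the \emph{contacts are of finite order}: there are a finite set
$\cT\supset\{0,T\}$ and a constant $K$ such that
\begin{equation}\label{contact}
|\dot y_i-\dot y_l|\le K\,\frac{|y_i-y_l|}{\dist(t,\cT)}\qquad\text{a.e., for all }i,l.
\end{equation}
This is no restriction if $J=1$. It holds if the trajectories meet finitely many times and
transversally. It also holds if they are analytic on each of finitely many closed intervals covering
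$[0,T]$, which allows tangencies and coincidence on intervals. Finally, let
\[
E_i(t):=\{\kappa\in[0,1]:F_{\dot y_i(t)}(\kappa)>q_i(t)\},\qquad
\Var:=\sum_i\int_0^1\TV\big(t\mapsto\1_{E_i(t)}(\kappa)\big)\dd\kappa\in[0,+\infty],
\]
where $\TV$ denotes the essential variation.

\begin{theorem}\label{th:rate}
In addition to the hypotheses of Theorem \ref{th:wp}, assume \eqref{V}, \eqref{contact} and
$\rho_o\in\BV(\R)$. On the standard mesh with $h\le1$, we have for all $n$:
\begin{align}
\|\rho_\Delta^n-\rho(t^n)\|&\le C\,\big(1+\TV(\rho_o)+\Var\big)\,h^{1/2},\label{half}\\
\|\rho_\Delta^n-\rho(t^n)\|&\le C\,\big(1+\TV(\rho_o)\big)\,h^{1/4}.\label{quarter}
\end{align}
The constant $C$ depends only on $T,J,L,\lambda,V,K$ and $\#\cT$.
\end{theorem}

\begin{remark}
If $f$ is concave, $E_i(t)$ is an interval, bounded by the two states of the non-classical shock.
Then $\Var<\infty$ as soon as these two states have bounded variation in time. Under \eqref{V}, this
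is the case when $q_i$ stays uniformly below $\max F_{\dot y_i}$. For any flux, $\Var<\infty$ when
$\dot y_i$ and $q_i$ are piecewise constant.
\end{remark}

By \eqref{contact} and Gronwall's lemma, between two consecutive points of $\cT$ each difference
$y_i-y_l$ either vanishes identically or never vanishes. The relabelling of Section \ref{s:sol} is
thus constant on these intervals. It preserves \eqref{contact}, and increases $V$ and $\Var$ by
controlled amounts. So we may still assume that the trajectories are ordered. Truncation increases
$\TV(\rho_o)$ by at most $2$, so we may also assume that $\rho_o$ has compact support.

\subsection{Splitting the cells}

Fix the data $(s_i^n,q_i^n)$ of one step, and split some of the cells into two halves. Each new face
is ordinary and moves with the mean speed of its two neighbours. Let $D^\sharp$ be the operator $D$
of this fine mesh. We regard a coarse sequence $u$ as a fine one by repeating its values. For a fine
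cell $j$ contained in the coarse cell $p$, set $d_j:=D_p(u)/2$ if $p$ was split, and $d_j:=D_p(u)$
otherwise.

The next lemma realises $d$ as $D^\sharp$ of a sequence which is \emph{ahead} of $u$ in the direction
in which $u$ moves.

\begin{lemma}\label{lm:split}
There is a fine sequence $\tilde u$, with values in $[0,1]$, such that $(\tilde u_j-u_j)d_j\ge0$ for
all $j$, and
\[
\sum_j|\tilde u_j-u_j|\le2\TV(u)+2J,\qquad
\sum_j|D_j^\sharp(\tilde u)-d_j|\le\max_p|\delta\sigma_p|\sum_j|\tilde u_j-u_j| .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: a property of $G$.} Write $F=F_s$ and $G=G_{s,q}$. If $G(a,b)\ne F(b)$, then
$G(a,\cdot)$ is constant near $b$. Indeed, if $\god^s(a,b)\neq F(b)$, the extremum defining
$\god^s(a,b)$ is not attained at $b$. Otherwise $\god^s(a,b)>q$, and $G(a,\cdot)=q$ near $b$. By
continuity and connectedness, we obtain:
\begin{quote}
if $G(a,b)=g$ and $F\neq g$ on the interval from $b$ (included) to $b'$ (excluded), then
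$G(a,b')=g$.
\end{quote}
The same holds for the first argument.

\textbf{Step 2: construction.} Keep the value of $u$ in the cells which are not split, and in those
where $D_p^-=D_p^+=0$. Let $p$ be any other cell, and write $a=u_p$ and $D^\pm=D_p^\pm(u)$.

Suppose first that $|D^-|\ge|D^+|$. Let $F$, $q$ and $g$ be the flux function, the constraint and the
numerical flux of the left face, so that $D^-=g-F(a)$. Starting from $a$ and moving in the direction
$\sgn D^-$, the function $F$ reaches the value $g$. If $D^->0$, or if $g$ is the unconstrained
Godunov flux, this happens between $a$ and $u_{p-1}$. In the remaining case it happens because
$F(a)>g=q\ge F(0)$.

The number $\eta:=(D^--D^+)/2$ lies between $0$ and $D^-$. Let $\alpha$ be the first point on this
path where $F(\alpha)=F(a)+\eta$. Put $\alpha$ in the left half of the cell and $a$ in the right
half. By the choice of $\alpha$, $F\ne g$ from $a$ up to $\alpha$ (excluded), and the Godunov flux of
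$F$ at $(\alpha,a)$ equals $F(\alpha)$. Both $\alpha-a$ and $D^-+D^+$ have the sign of $D^-$ or
vanish. If the left face is ordinary, then $|\alpha-a|\le|u_{p-1}-u_p|$.

If $|D^+|>|D^-|$, proceed symmetrically with the right face, using $F(1)\le q$. The left half keeps
the value $a$. The right half receives the first point $\alpha$, in the direction $\sgn D^+$, where
$F(\alpha)=F(a)-(D^+-D^-)/2$. The sign condition and the first bound follow.

\textbf{Step 3: computation of $D^\sharp(\tilde u)$.} Applying Step 1 to each argument in turn, we see
that the numerical flux at every coarse face is unchanged. This settles the cells that were left
unchanged. Consider the first case of Step 2, and give the middle face, for the moment, the speed of
the left face. Then $D^\sharp(\tilde u)$ equals $g-F(\alpha)=D^--\eta$ in the left half, and
$F(\alpha)-F(a)+D^+=\eta+D^+$ in the right half. Both numbers are $D_p(u)/2$. Restoring the true
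speed changes each of them by at most $\frac12|\delta\sigma_p|\,|\alpha-a|$. The second case is
symmetric.
\end{proof}

\subsection{Doubling the time variable}

Set $\Lambda:=4\vee2e^K$. We call \emph{slab} an interval $I=[t^{n_0},t^{n_1}]$ on which the numbers
$P_i$ are constant and such that $|I|\le r:=\dist(I,\cT)$. On a slab, \eqref{contact} gives
\begin{equation}\label{gap}
|\dot\ell_i|\le K\ell_i/r,\qquad\text{hence}\qquad|\delta\sigma_j|\le Ch/r .
\end{equation}

We define the \emph{refinement} of an admissible mesh on $I$. It has parameters $h/2$ and
$\Delta t/2$, so that its gaps have lengths $\ell_i':=\ell_i-h/2\ge\ell_i/2$. All the outer cells are
split. The cells of gap $i$ are split if $\ell_i'/P_i\ge h$ throughout $I$, and are left unsplit
otherwise. In the first case, the new cell length lies in $[h/2,\Lambda h/2]$. In the second case, it
lies in $[h/2,e^Kh]$, because $\ell_i'$ also satisfies \eqref{gap}. So the refinement is admissible
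with the same $\Lambda$, and the construction can be iterated.

\begin{proposition}\label{pp:two}
Let $u^n$ and $v^m$ be the cell values of two runs on a slab $I$, on an admissible mesh and on its
refinement. Suppose that $v^{2n_0}=u^{n_0}$ as fine sequences, and that all total variations are at
most $B$, with $B\ge1$. Then for $n_0\le n\le n_1$, the $L^1$ distance between the two runs at time
$t^n$ is at most $CB\sqrt{h|I|}$.
\end{proposition}

\begin{proof}
All sequences are indexed by the fine cells. Let $w_j^n$ be the length at time $t^n$ of the coarse
cell containing $j$, divided by $2$ if that cell is split. Let $\omega_j^m$ be the length of the fine
cell $j$ at time $m\Delta t/2$. These weights lie in $[h/2,Ch]$, and
$\sum_j|w_j^n-\omega_j^{2n}|\le Jh$. Let $D^\sharp$, $d^n$ and $\tilde u^n$ be given by Lemma
\ref{lm:split} for step $n$, so that $u_j^{n+1}=u_j^n+\Delta t\,d_j^n/w_j^{n+1}$. With $c:=4L$, define
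\[
\hat u^n:=\tilde u^n+d^n/c,\qquad
A(n,m):=\sum_jw_j^n|u_j^n-v_j^m|,\qquad
\hat A(n,m):=\sum_j\omega_j^{2n}|\hat u_j^n-v_j^m|.
\]
By \eqref{Dbound} and Lemma \ref{lm:split},
\begin{equation}\label{small}
|\hat A(n,m)-A(n,m)|+|A(n,m+1)-A(n,m)|+|A(n+1,m)-A(n,m)|\le CBh .
\end{equation}
Corresponding faces of the two meshes are at distance at most $Jh$. The distance to be estimated is
therefore at most $A(n,2n)+JBh$.

\textbf{Step 1: an inequality in the two time indices.} Fix $n$ and $m$. Write $u,\tilde u,\hat u,d$
for $u^n,\tilde u^n,\hat u^n,d^n$. Set $v=v^m$ and $e_j:=2\omega_j^{2n}(v_j^{m+1}-v_j)/\Delta t$. By
convexity, $c'(|z+\xi/c'|-|z|)$ is nonincreasing in $c'>0$. It is also nondecreasing in $z$ if
$\xi\ge0$, and nonincreasing in $z$ if $\xi\le0$. By \eqref{cfl}, $w_j^{n+1}/\Delta t\ge c$ and
$2\omega_j^{2n}/\Delta t\ge c$. Using $(\tilde u_j-u_j)d_j\ge0$ in the first line, we get
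\begin{align*}
\frac{w_j^{n+1}}{\Delta t}\big(|u_j^{n+1}-v_j|-|u_j-v_j|\big)
&\le c\,\big(|\hat u_j-v_j|-|\tilde u_j-v_j|\big),\\
\frac{2\omega_j^{2n}}{\Delta t}\big(|\hat u_j-v_j^{m+1}|-|\hat u_j-v_j|\big)
&\le c\,\big(|\hat u_j-v_j-e_j/c|-|\hat u_j-v_j|\big).
\end{align*}
The right-hand sides add up to $|c(\tilde u_j-v_j)+d_j-e_j|-c|\tilde u_j-v_j|$. Sum over $j$ and apply
\eqref{local} to $D^\sharp$. On the fine mesh with the data of step $n$, we have
$\Delta t\,\delta\sigma_j=w_j^{n+1}-w_j^n$. We obtain
\begin{equation}\label{key}
A(n+1,m)-A(n,m)+2\big(\hat A(n,m+1)-\hat A(n,m)\big)\le\Delta t\,\mathcal E(n,m),
\end{equation}
where
\[
\mathcal E(n,m):=\sum_j|\delta\sigma_j|\,|\tilde u_j-u_j|
+\sum_j|d_j-D_j^\sharp(\tilde u)|+\sum_j|e_j-D_j^\sharp(v)|.
\]

\textbf{Step 2: the error term.} Let $M:=\lceil\sqrt{|I|/h}\,\rceil$ and $\eps:=(M+1)\Delta t$, so
that $\eps\le C\sqrt{h|I|}$. Suppose that $n+M+1\le n_1$ and $2n\le m\le2n+2M+1$. By \eqref{gap} and
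Lemma \ref{lm:split}, the first two sums in $\mathcal E$ are at most $CBh/r$.

For the third sum, note that $e_j=(\omega_j^{2n}/\omega_j^{m+1})D_j'(v)$, where $D'$ is the fine
operator with the data of the fine step $m$. By \eqref{gap}, the ratio of the weights is
$1+O(\eps/r)$. Thus \eqref{Dbound} gives
\[
\mathcal E(n,m)\le CB\Big(\frac\eps r+\mu_n\Big),\qquad
\mu_n:=\sum_i\big(\TV(\dot y_i;(t^n,t^n+\eps))+\TV(q_i;(t^n,t^n+\eps))\big).
\]
Moreover, $\sum_n\Delta t\,\mu_n\le\eps V$.

\textbf{Step 3: averaging over the shift.} Let $S(n):=\frac1{2M}\sum_{m=2n}^{2n+2M-1}A(n,m)$. Sum
\eqref{key} over $2n+2\le m\le2n+2M+1$. The terms in $\hat A$ telescope, and
\[
2M\big(S(n+1)-S(n)\big)\le Z(2n+2M)-Z(2n)+\Delta t\sum_m\mathcal E(n,m),
\]
where $Z(m):=A(n,m)+A(n,m+1)-2\hat A(n,m+2)$. By \eqref{small}, $|Z|\le CBh$. Summing over $n$ and
using $|I|\le r$, we find for $n_0\le n\le n_1-M$ that
\[
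S(n)\le S(n_0)+CB\big(|I|/M+\eps\big).
\]
By \eqref{small} again, $|S(n)-A(n,2n)|\le CB\eps$, and $A(n,2n)$ varies by at most $CB\eps$ during
the last $M$ steps. (If $I$ has fewer than $M$ steps, this last bound suffices.) Since
$A(n_0,2n_0)=0$ and $|I|/M\le\sqrt{h|I|}$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{th:rate}}

\textbf{Step 1: variation bound.} Suppose that $B:=1+\TV(\rho_o)+\Var$ is finite. Fix $\kappa$. If
the mean of $F_{\dot y_i}(\kappa)-q_i$ over a step is positive, then this function is positive on a
subset of positive measure of that step. The same is true for ``nonpositive''. Hence
$\Var_\Delta\le\Var$ for every time step, and Lemma \ref{lm:bv} gives $\TV(\rho_\Delta^n)\le CB$.

\textbf{Step 2: the error on a slab.} Let $I=[t^{n_0},t^{n_1}]$ be a slab of the standard mesh.
Refine the mesh repeatedly on $I$, and start each run from the cell averages $u^{n_0}$ of
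$\rho_\Delta^{n_0}$, viewed as a fine sequence. By Lemma \ref{lm:bv}, all these runs have variation at
most $CB$. As functions of $x$, their data converge in $L^1$ to some $\zeta$ with
$\|\zeta-\rho_\Delta^{n_0}\|\le CBh$, because the faces move by $O(2^{-p}h)$ at the $p$th refinement.

By Theorem \ref{th:wp}, applied on $I$, the runs converge weakly at time $t^n$ to
$\Sigma(t^n,t^{n_0})\zeta$. By Proposition \ref{pp:two}, the distance between the runs of levels $p$
and $p+1$ is at most $CB\sqrt{2^{-p}h|I|}$. Summing the series, and using $h\le C\sqrt{h|I|}$, we get
\begin{equation}\label{slab}
\|\rho_\Delta^n-\Sigma(t^n,t^{n_0})\rho_\Delta^{n_0}\|\le CB\sqrt{h|I|}\qquad(n_0\le n\le n_1).
\end{equation}

\textbf{Step 3: proof of \eqref{half}.} Since the operators $\Sigma$ are contractions, the global
error is at most the sum of the local errors over any partition of the steps into intervals.

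There are $O(h^{-1/2})$ steps at distance less than $\sqrt h$ from $\cT$. By Lemma \ref{lm:stab}(ii)
and \eqref{time2}, each contributes at most $CBh$.

For $r=2^p\sqrt h\le T$, $p\ge0$, the steps whose distance to $\cT$ lies in $[r,2r)$ form at most
$2\#\cT$ intervals of length at most $3r$. On each of these, $\log\ell_i$ has variation at most $3K$.
So $P_i$ changes a bounded number of times, and the interval splits into a bounded number of slabs of
length at most $r$. By \eqref{slab}, these slabs contribute at most $CB\sqrt{hr}$. Summing over the
dyadic values of $r$ gives \eqref{half}.

\textbf{Step 4: proof of \eqref{quarter}.} Let $\Var(c)$ correspond to the constraints $q_i+c$, and
let $\delta:=h^{1/4}$. The coarea formula gives
\[
\int_0^\delta\Var(c)\dd c\le\sum_i\int_0^1\TV\big(f(\kappa)-\kappa\dot y_i-q_i\big)\dd\kappa\le V .
\]
Choose $c\in(0,\delta)$ with $\Var(c)\le V/\delta$. By \eqref{stab} and Lemma \ref{lm:stab}(i),
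replacing $q_i$ by $q_i+c$ moves the exact and the numerical solution by at most $2JT\delta$ each.
Estimate \eqref{half} for the shifted constraints bounds the error by
\[
4JT\delta+C\big(1+\TV(\rho_o)+V/\delta\big)h^{1/2},
\]
which proves \eqref{quarter}. \qed

\section{Sharpness of the exponents}\label{s:sharp}

Without constraints, the exponent $1/2$ is known to be optimal for monotone schemes, both for linear
\cite{TT} and for nonlinear fluxes \cite{Sabac}. The drop to $1/4$ is caused by the constraint. It
already occurs for one interface and the triangular fundamental diagram.

\begin{proposition}\label{pp:sharp}
Let $f(\rho)=\rho\wedge(1-\rho)$, $J=1$, $T=2$, $L=2$, $\lambda=1/16$, and let $1/\Delta t$ be an
integer. There is $c>0$ such that the following holds for all small $h$.

(i) For fixed data with $\Var=0$, $\|\rho_\Delta(1)-\rho(1)\|\ge ch^{1/2}$.

(ii) There are data, depending on $h$, with $\TV(\rho_o)=1$ and $V\le3$, for which
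$\|\rho_\Delta(2)-\rho(2)\|\ge ch^{1/4}$.
\end{proposition}

\begin{proof}
Suppose that $\dot y=0$, $q=1/2$ and that the data have values in $[0,1/2]$. Then the exact evolution
is the translation at speed $1$, and the scheme reads
$\bar u_j=(1-\lambda)u_j+\lambda u_{j-1}$. Over one unit of time, it is the convolution with a
binomial law, which is unimodal with maximum $O(\sqrt h)$. The result $U_\Delta$ thus satisfies
$|U_\Delta(x+z)-U_\Delta(x)|\le C_0(z+h)/\sqrt h$ for $z>0$. With $\theta:=1/(8C_0)$ and $h$ small,
\begin{equation}\label{smooth}
|U_\Delta(x+z)-U_\Delta(x)|\le1/4\qquad\text{for }0<z\le\theta\sqrt h .
\end{equation}
If a function $U$ satisfies $|U(x+z)-U(x)|=1/2$ on a set $X$, for such a $z$, it follows that
$\|U-U_\Delta\|\ge|X|/8$. Taking $\rho_o=\frac12\1_{(0,1)}$ and $z=\theta\sqrt h$ proves (i).

For (ii), choose $\gamma$ such that $1/\gamma$ is an even integer and
$\theta\sqrt h/2\le\gamma^2\le\theta\sqrt h$. Let $\rho_o=\frac12\1_{(-2\gamma,0)}$ and $y(0)=0$. For
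$t<1$, let $\dot y=1-\gamma$, and let $q$ take the values $0$ and $\gamma/2$ alternately on intervals
of length $\gamma$. For $t>1$, let $\dot y=0$ and $q=1/2$. Then $V\le3$.

For $t<1$, in the frame of the interface, the flux is $\gamma\rho$ on $[0,1/2]$ and
$1-(2-\gamma)\rho$ on $[1/2,1]$. The exact solution is piecewise constant. The interface emits the
value $q(t)/\gamma$ to the right, at relative speed $\gamma$. It emits the value
$(1-q(t))/(2-\gamma)\ge1/2$ to the left, at relative speed $-(2-\gamma)$. The rear of the platoon is
an increasing shock from the state $0$, with relative speed in $[0,\gamma]$, so it does not reach the
interface. All these jumps are admissible. Therefore, on $(y(1),y(1)+\gamma)$, the function $\rho(1)$
consists of $1/\gamma$ stripes of width $\gamma^2$, with values alternately $1/2$ and $0$.

Both $\rho(1)$ and $\rho_\Delta(1)$ have mass $\gamma$. Both are bounded by
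$1/(2-\gamma)\le(1+\gamma)/2$, since the constant $1/(2-\gamma)$ is a stationary solution of the
scheme for $t<1$. Truncating them at the level $1/2$ thus changes each by at most $\gamma^2$ in
$L^1$. Let $U$ and $U_\Delta$ be the exact and numerical evolutions of the truncations from $t=1$ to
$t=2$. We can use \eqref{smooth} with $z=\gamma^2$ and $|X|=\gamma-\gamma^2$. By the $L^1$
contraction,
\[
\|\rho_\Delta(2)-\rho(2)\|\ge\|U-U_\Delta\|-2\gamma^2\ge\gamma/8-3\gamma^2\ge ch^{1/4}.\qedhere
\]
\end{proof}

\appendix

\section{Proof of the discrete $\BV$ bound}\label{app}

We prove Lemma \ref{lm:bv}. As with the front tracking functional of \cite{CG}, the idea is not to
charge for the non-classical shock at an interface.

For a face with flux function $F$ and constraint $q\le+\infty$, set
\[
E:=\{F>q\},\qquad\Psi(a):=|[0,a]\setminus E|,\qquad\sd_{j+1/2}(a,b):=(\Psi(a)-\Psi(b))^+ .
\]
At an ordinary face, this is $\sd(a,b):=(a-b)^+$. Each $\sd_{j+1/2}$ satisfies the triangle
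inequality and is at most $\sd$. Define $\cV(u):=\sum_j\sd_{j+1/2}(u_j,u_{j+1})$. Then
\[
\cV(u)\le\TV(u)\le2\cV(u)+2J+1 .
\]
Passing from the sets $E_i^n$ to the sets $E_i^{n+1}$ increases $\cV$ by at most
$\sum_i|E_i^{n+1}\triangle E_i^n|$. The first averaging does not increase $\TV$. It remains to show
that the later averagings and the update \eqref{scheme} do not increase $\cV$.

\textbf{Step 1: averaging.} Splitting a cell leaves $\cV$ unchanged. Replacing two values $a,b$,
separated by an ordinary face, by the single value $m=(a+b)/2$ does not increase $\cV$. This follows
from $\sd(a,m)+\sd(m,b)=\sd(a,b)$ and the triangle inequality at the two neighbouring faces.

\textbf{Step 2: reduction to one face.} Write $\bar u_j=(u_j^-+u_j^+)/2$, where
$u_j^\pm:=u_j+2\Delta t\,D_j^\pm(u)/\bar w_j$. By \eqref{cfl} and \eqref{hyp}, $u_j^\pm$ is a
nondecreasing function of $u$ which fixes the constants $0$ and $1$. So $u_j^\pm\in[0,1]$. Step 1 and
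the triangle inequality give
\[
\cV(\bar u)\le\sum_j\Big(\sd(u_j,u_j^+)+\sd_{j+1/2}(u_j^+,u_{j+1}^-)+\sd(u_{j+1}^-,u_{j+1})\Big).
\]
Fix a face, with numerical flux $g$. Write $a=u_j$, $b=u_{j+1}$, $a'=u_j^+$ and $b'=u_{j+1}^-$. It
suffices to prove that
\begin{equation}\label{face}
\sd(a,a')+\sd_{j+1/2}(a',b')+\sd(b',b)\le\sd_{j+1/2}(a,b).
\end{equation}
The number $a'-a$ has the sign of $F(a)-g$, and $|a'-a|\le|F(a)-g|/(4L)$. So, unless $a'=a$, the
function $F-g$ keeps this strict sign on the closed interval between $a$ and $a'$. Likewise, $b'-b$
has the sign of $g-F(b)$, and $F-g$ keeps a strict sign between $b$ and $b'$ unless $b'=b$. Let
$\kappa$ be a point between $a$ and $b$ where $F$ equals the Godunov flux. Then $g=F(\kappa)\wedge q$.

\textbf{Case 1: $a\ge b$.} If $a'<a$, then $F<g$ on $[a',a]$. So this interval misses $E$, and
$\kappa<a'$. If $a'>a$, then $F(\kappa)\ge F(a)>g$. So $g=q$ and $[a,a']\subset E$. In all cases,
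\[
\Psi(a')\ge\Psi(\kappa)\quad\text{and}\quad\sd(a,a')=\Psi(a)-\Psi(a').
\]
In the same way, $\Psi(b')\le\Psi(\kappa)$ and $\sd(b',b)=\Psi(b')-\Psi(b)$. Hence \eqref{face} is an
equality.

\textbf{Case 2: $a<b$.} Now $g\le\min_{[a,b]}F$, so $a'\ge a$ and $b'\le b$. The first and third terms
of \eqref{face} vanish. If $g=F(\kappa)$, then $a'\le\kappa\le b'$. Otherwise $g=q<\min_{[a,b]}F$, and
the interval $[a,b]\cup[a,a']\cup[b',b]$ lies in $E$, so that $\Psi(a')=\Psi(b')$. In both cases the
middle term vanishes too. This proves \eqref{face}, and the lemma. \qed

\end{document}
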